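\documentclass[10pt,aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\Sec}[1]{Sec.\,\ref{#1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Schwinger pair production in a photon bath with parallel electric and magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the mean rate at which homogeneous, parallel electric and magnetic fields produce spin-$0$ and spin-$\frac12$ pairs in a thermal bath of photons. The rate is shown to equal a single proper-time residue, for arbitrary field strengths and at every order in the coupling to the bath. Its one-photon term is proved to be analytic at all temperatures. For weak electric fields we obtain exponents and prefactors. These include an all-order expression that passes smoothly through $T_*=qE/2m$, where earlier formulas diverge, and the two-photon rate above $T_*$ for any ratio $B/E$.
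\end{abstract}

\maketitle

\section{Introduction}

An electric field makes the vacuum unstable to the creation of charged pairs \cite{Sauter,HE,Schwinger}. For constant fields at zero temperature the rate is known exactly, and the worldline formalism describes it by a circular instanton of radius $R=m/qE$ \cite{AAM,Schubert}. Here $m$ and $q>0$ are the mass and charge of the particle. At temperature $T=1/\beta$ the circle ceases to fit into the Euclidean period once $T$ exceeds $T_*=qE/2m$. The rate near and above this temperature has been disputed.

Medina and Ogilvie \cite{MO} obtained a one-loop thermal correction for $T>T_*$ from arcs that wind around the period. Korwar and Thalapillil \cite{KT} extended it to parallel electric and magnetic fields ($E\shortparallel B$) and to fermions. Their expressions assume weak fields, diverge at each multiple of $T_*$, and refer to vacuum decay rather than to the number of pairs. They left these three points open. Other authors find no one-loop correction \cite{ES,Gies1} and attribute the thermal enhancement to the photons of the bath.

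Several results are known for the photon contribution. Its low-temperature expansion at two loops is available for general constant fields \cite{Gies2,Karbstein}. For $B=0$ and $T<T_*$, Monin and Voloshin \cite{MV} obtained the weak-field rate with any number of photons; it diverges as $T\to T_*$. The exponent above $T_*$ is given in \cite{Brown,GR}, and a sphaleron regime at higher temperatures is treated in \cite{GRX}. The work closest to ours is that of Torgrimsson \cite{Torgrimsson}. For fermions at $B=0$ and $T>T_*$, he showed that two absorbed photons produce the exponent of \cite{Brown,GR}, and he computed the one- and two-photon prefactors. Both prefactors diverge as $T\to T_*$.

We compute the mean number of pairs per unit volume and time, $\N$, for $E\shortparallel B$. The initial state contains thermal photons, at rest in the frame where the fields are parallel, and no charged particles. We keep every power of $\alpha=q^2/4\pi$ that comes with a Bose factor, and neglect vacuum radiative corrections and back-reaction. With
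\begin{equation}
\epsilon=\frac{qE}{m^2}\;,\qquad b=\frac{B}{E}\;,
\end{equation}
the rates at $T=0$ are \cite{Nikishov}
\begin{equation}
\N_{0,\text{scalar}}=\frac{q^2EB}{8\pi^2\sinh\pi b}\,e^{-\pi/\epsilon}\;,\qquad
\N_{0,\text{fermion}}=\frac{q^2EB\coth\pi b}{4\pi^2}\,e^{-\pi/\epsilon}\;.
\label{eq:N0}
\end{equation}
Each is the first term of the corresponding vacuum decay series. Lebedev and Ritus \cite{LR} gave the same interpretation to the first term in the presence of radiative corrections.

We show that this rule stays exact to all orders in an additional electromagnetic wave. Averaging over the wave then gives the thermal rate with no weak-field assumption. The argument uses the light-cone description of the constant field problem, reviewed in \cite{Primer}. Related proper-time contours occur in in-in propagators \cite{FGS,inin}. From the resulting formula we derive the weak-field rate across $T_*$ for any number of photons, and the one- and two-photon rates above $T_*$ for both spins and any $b$. To our knowledge the residue formula and the rate across $T_*$ are new even at $B=0$. The rates above $T_*$ contain those of \cite{Torgrimsson} as a special case. We also treat $qE\ll m^2\lesssim qB$, the ordering of fields relevant to magnetars.

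In \Sec{sec:sqed} we develop the method in scalar electrodynamics (SQED), first for the vacuum and then for the bath. In \Sec{sec:qed} we give the changes needed in spinor electrodynamics (QED). \Sec{sec:conc} collects the results and their limitations.

\section{Pair production in a photon bath for $E\shortparallel B$ in SQED}
\label{sec:sqed}

A thermal photon state is a Gaussian mixture of coherent states \cite{Glauber}, and a coherent state is equivalent to the photon vacuum together with a classical wave $a_\mu(x)$. Let $N[a]$ be the mean number of pairs created by the constant field and this wave. In our approximation $\N$ is the Gaussian average of $N[a]/V_4$, where $V_4$ is the four-volume and each photon mode has mean occupation $n(\omega)=1/(e^{\beta\omega}-1)$.

We first find $N[a]$. We take $a$ real, with a smooth and compactly supported Fourier transform, so that it decays rapidly in all spacetime directions. We work at an arbitrary fixed order in $a$. The Klein--Gordon equation is
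\begin{equation}
(H+m^2)\psi=0\;,\qquad H=-(\Pi-qa)^2\;,
\end{equation}
where $\Pi^\mu$ is the kinetic momentum in the constant field. With the fields along $x^3$ one has $[\Pi^0,\Pi^3]=iqE$. Define
\begin{equation}
u=\frac{\Pi^0+\Pi^3}{\sqrt{2qE}}\;,\qquad v=\frac{\Pi^0-\Pi^3}{\sqrt{2qE}}=i\partial_u\;.
\end{equation}
Then
\begin{equation}
H_0=\Pi_\perp^2-iqE\,(2u\partial_u+1)\;,\qquad
x^0=x^0_c+\frac{u-v}{\sqrt{2qE}}\;,\qquad x^3=x^3_c+\frac{u+v}{\sqrt{2qE}}\;,
\end{equation}
where $H_0=H|_{a=0}$ and the orbit centres $x_c$ commute with $\Pi^\mu$. We regard $\psi(u)$ as taking values in the space $\mathcal K$ of Landau levels and orbit centres. We write $\tr$ for the trace over $\mathcal K$ and $\Tr$ for the full trace.

The signs of $x^0$ and $\Pi^0$ identify the asymptotic regions. Outgoing positive frequencies lie at $u\to+\infty$, incoming negative frequencies at $u\to-\infty$, and incoming positive frequencies at $v\to+\infty$. Let $\Psi_\pm(u)$ be the operator-valued solutions with
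\begin{equation}
\Psi_\pm(u)\to(2qE)^{-1/2}\,|u|^{-1/2-i\Lambda/2}\quad(u\to\pm\infty)\;,\qquad
\Lambda=\frac{m^2+\Pi_\perp^2}{qE}\;.
\end{equation}

Each Fourier component of $a$ acts as $e^{i(\mu_1u+\mu_2v)}$ times an operator on $\mathcal K$, with bounded real $\mu_{1,2}$. It therefore multiplies by an entire function of $u$ and shifts $u$ by a bounded amount. At each order one solves a first-order differential equation, singular only at $u=0$, whose source is built from lower orders. By induction there is an $L$, depending on the order, with two properties. A solution on $\pm u>L$ is fixed by its asymptotic amplitude, and it continues analytically along any path in $|u|>L$. These statements refer to matrix elements between Landau levels. The sums over intermediate levels converge because the matrix elements of $e^{ik_\perp\cdot x_\perp}$ decrease factorially.

With $\bar\eta(u)=\eta(u^*)^\dagger$, Green's identity reads
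\begin{equation}
\bar\eta\,H\psi-\overline{H\eta}\,\psi=-i\,\partial_uJ(\eta,\psi)\;,\qquad
J(\eta,\psi)=2qE\,u\,\bar\eta\psi+O(a)\;.
\label{eq:green}
\end{equation}
The shifts enter $J$ through $F(u+\mu)-F(u)=\partial_u\int_u^{u+\mu}F$, so $J$ involves only a bounded segment around $u$. For two solutions $J$ is constant, also under analytic continuation. In the asymptotic regions it is the Klein--Gordon product, and $J(\Psi_\pm,\Psi_\pm)=\pm1$.

Consider the incoming negative-frequency modes. They equal $\Psi_-$ for $u<-L$ and $\Psi_+\B$ for $u>L$. This defines the Bogoliubov coefficient $\B$, and $N[a]=\tr\B\B^\dagger$. These modes have zero amplitude at $v\to+\infty$, so the same induction in the $v$ representation shows that they vanish for $v>L$. Their Fourier transform $\int dv\,e^{-iuv}\psi(v)$ is then analytic for $\mathrm{Im}\,u>0$. Hence $\Psi_-$ continues to $\Psi_+\B$ through the upper half-plane.

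For $a=0$ this gives $\B=ie^{-\pi\Lambda/2}$. Summing $e^{-\pi\Lambda}$ over $\Pi_\perp^2=(2l+1)qB$, with degeneracy $q^2EBV_4/4\pi^2$, reproduces \Eq{eq:N0}.

For general $a$, let $\Psi_+$ continue to $\Psi_-\mathcal C$ through the lower half-plane. Along the same path $\B^\dagger\bar\Psi_+$ continues to $\bar\Psi_-$. Equating $J$ at the two ends gives $\B^\dagger=-\mathcal C$. After a full clockwise circuit,
\begin{equation}
\Psi_+(e^{-2\pi i}u)=\Psi_+(u)\,\M\;,\qquad \M=\B\,\mathcal C=-\B\B^\dagger\;.
\label{eq:mono}
\end{equation}
Thus $N[a]=-\tr\M$, where $\M$ is the monodromy around $u=\infty$.

We relate $\tr\M$ to the heat kernel by evaluating $\oint du\,\tr(\Psi_+\M\bar\Psi_+)$ in two ways, on a large anticlockwise circle. First put $\Psi_+'=\partial\Psi_+/\partial m^2$. Since $(H+m^2)\Psi_+'=-\Psi_+$, \Eq{eq:green} gives $\bar\Psi_+\Psi_+=i\partial_uJ'$ with $J'=J(\Psi_+,\Psi_+')$. A clockwise circuit sends $\bar\Psi_+$ to $\M^{-1}\bar\Psi_+$, and so sends $J'$ to $\M^{-1}J'\M+\M^{-1}\partial_{m^2}\M$. Multiplying by $\M$ and taking the trace,
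\begin{equation}
\oint du\,\tr(\Psi_+\M\bar\Psi_+)=-i\,\partial_{m^2}\tr\M\;.
\label{eq:way1}
\end{equation}

Second, consider the Green's function $i\int_0^\infty d\sigma\,e^{-i\sigma m^2}\langle u|e^{-i\sigma H}|u'\rangle$ at large positive $u'$. The evolution generated by $H_0$ dilates $u$ by $e^{2qE\sigma}$, and the vertices shift it by bounded amounts. The Green's function therefore vanishes for $u<u'-L$. For $u>u'+L$ it solves the homogeneous equation, and integrating \Eq{eq:green} across $u'$ shows that it equals $i\Psi_+(u)\bar\Psi_+(u')$.

Expand $e^{-i\sigma H}$ in a Dyson series, with the vertices at fixed fractions of $\sigma$. Factors of $u$ and $v$ in the vertices are generated by differentiating in $\mu_{1,2}$. Each term then has a kernel $F(u,\sigma)\,\delta(u'-e^{-2qE\sigma}u-\kappa(\sigma))$, with $F$ and $\kappa$ analytic. Doing the $\sigma$ integral gives
\begin{equation}
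\Psi_+(u)\bar\Psi_+(u')=\sum\oint\frac{d\sigma}{2\pi i}\,
\frac{e^{-i\sigma m^2}F(u,\sigma)}{u'-e^{-2qE\sigma}u-\kappa(\sigma)}\;.
\label{eq:dyson}
\end{equation}
The sum runs over the Dyson terms, and the contour is a small circle around $\ln(u/u')/2qE$. For $|u'|$ large and $\ln(u/u')$ bounded it encloses exactly one zero of the denominator. We may therefore continue \Eq{eq:dyson} to $u=e^{-2\pi i}u'$. The left side becomes $\Psi_+\M\bar\Psi_+$, and the contour moves to $\sigma=-i\pi/qE$.

The integral over the large circle now picks up the pole at $u_0=\kappa/(1-e^{-2qE\sigma})$, whose residue contains $\tr F(u_0,\sigma)/(1-e^{-2qE\sigma})$. For real $\sigma>0$ this is exactly the trace of the Dyson term, as one sees by setting $u=u'$ in the delta function and integrating. Therefore
\begin{equation}
\oint du\,\tr(\Psi_+\M\bar\Psi_+)=\oint d\sigma\,e^{-i\sigma m^2}\Tr e^{-i\sigma H}\;.
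\label{eq:way2}
\end{equation}
We equate Eqs.\,(\ref{eq:way1}) and (\ref{eq:way2}), set $s=i\sigma$, and integrate in $m^2$ from infinity, where no pairs are created. The result is
\begin{equation}
N[a]=\oint_{s=\pi/qE}\frac{ds}{s}\,e^{-m^2s}\Tr e^{-sH}\;.
\label{eq:residue}
\end{equation}
The contour is anticlockwise, and for $a\neq0$ the enclosed singularity is essential. Repeating the argument with $j$ circuits shows that the singularity at $s=j\pi/qE$ gives $(-1)^{j+1}\tr(\B\B^\dagger)^j/j$. The sum over $j$ is the vacuum decay exponent $\tr\ln(1+\B\B^\dagger)$. The mean number of pairs is thus exactly the first term of the vacuum decay series, at every order in $a$.

We can now introduce the bath. The worldline representation of the trace is \cite{Schubert}
\begin{equation}
\Tr e^{-sH}=\frac{i\,q^2EB}{16\pi^2\sin\theta\,\sinh b\theta}\int d^4x_0\,
\Big\langle e^{-iq\oint a\cdot dx}\Big\rangle_\theta\;,\qquad\theta=qEs\;.
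\end{equation}
The brackets denote the normalised Gaussian average over closed Euclidean paths with centre $x_0$ and action $\int_0^sd\tau\,(\dot x^2/4+iqA\cdot\dot x)$, where $A$ is the potential of the constant field. The average is continued from $\theta<\pi$, and wave momenta have $k_4=i\omega$. The Fourier kernels of \Eq{eq:residue} are entire functions of the momenta, times the overall delta function. We may therefore pass to on-shell plane waves and average over them, which gives
\begin{align}
\N_{\text{scalar}}&=-\frac{q^2EB}{8\pi}\oint_{\theta=\pi}\frac{d\theta}{2\pi i}\,
\frac{e^{-\theta/\epsilon}}{\theta\sin\theta\,\sinh b\theta}\,\big\langle e^{-U[x]}\big\rangle_\theta\;,
\label{eq:master}\\
U[x]&=q^2\int\frac{d^3k}{(2\pi)^32\omega}\,n(\omega)\oint\!\!\oint dx\cdot dx'\,e^{ik\cdot(x-x')}\;.\nonumber
\end{align}
This is understood as a series $\N=\sum_n\N_n$ with $\N_n\propto\alpha^n$, in which the contour integral is done before the photon integrals. It holds for any $E>0$ and $B$.

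The term $\N_0$ does not depend on $T$. Thermal charged particles in the initial state would barely change this. If their occupation numbers are $f$ and $\bar f$ before the field is switched on, the Bogoliubov transformation adds $\pm\tr(\tilde\B f\tilde\B^\dagger+\B\bar f\B^\dagger)$ to the number of created pairs \cite{GGT}. The lower sign is for fermions, and the antiparticle coefficient $\tilde\B$ obeys $\tr\tilde\B\tilde\B^\dagger=\tr\B\B^\dagger$. The relative change is thus at most $2/(e^{\beta m}-1)$. The winding terms of \cite{MO,KT} exceed $\N_0$ by a factor of order $e^{\pi/2\epsilon}$ just above $T_*$. They cannot be production rates for a state prepared in this way.

To evaluate the higher terms we use the constant field worldline Green's function \cite{Schubert}. For vertices at $\chi_i=qE\tau_i$, with momenta that sum to zero, it gives $\langle\prod_ie^{ik_i\cdot x(\tau_i)}\rangle_\theta=e^X$, where
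\begin{align}
X=&-\frac1{qE}\sum_{\chi_i>\chi_j}\frac{\sin\chi_{ij}}{\sin\theta}
\Big[(\omega_i\omega_j-k_{i3}k_{j3})\sin(\theta-\chi_{ij})+i\,k_i\wedge k_j\,\cos(\theta-\chi_{ij})\Big]\nonumber\\
&+\frac1{qB}\sum_{\chi_i>\chi_j}\frac{\sinh b\chi_{ij}}{\sinh b\theta}
\Big[k_{i\perp}\!\cdot k_{j\perp}\sinh b(\theta-\chi_{ij})+i\,k_{i\perp}\!\times k_{j\perp}\cosh b(\theta-\chi_{ij})\Big]\;.
\label{eq:X}
\end{align}
Here $\chi_{ij}=\chi_i-\chi_j$ and $k_i\wedge k_j=k_{i3}\omega_j-\omega_ik_{j3}$. The signs of the two antisymmetric terms are conventions that drop out of the thermal integrals.

The one-photon term has two vertices, with momenta $\pm k$. With $\Delta=\theta-2\chi_{12}$ one finds $X=k_\perp^2(g_E-g_B)/2qE$, where
\begin{equation}
g_E=\frac{\cos\Delta-\cos\theta}{\sin\theta}\;,\qquad
g_B=\frac{\cosh b\theta-\cosh b\Delta}{b\sinh b\theta}\;.
\end{equation}
In the magnetic plane, the derivative of the Green's function minus its coincidence limit is $S_b+A_b\sigma_2$, with $S_b=\sinh b\Delta/\sinh b\theta$ and $A_b=-bg_B$. In the electric plane one sets $b\to i$. After one integration by parts, the contractions of $\dot x\cdot\dot x'$ give $k_\perp^2[(S_b^2-A_b^2)-(S_i^2-A_i^2)]=-2k_\perp^2P_{\text{scalar}}$, with
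\begin{equation}
P_{\text{scalar}}(\theta,\Delta)=\frac{1-\cos\Delta\cos\theta}{\sin^2\theta}+\frac{1-\cosh b\Delta\cosh b\theta}{\sinh^2b\theta}\;.
\end{equation}
Hence, for arbitrary $E$, $B$ and $T$,
\begin{equation}
\N_1=\int\frac{d^3k}{(2\pi)^3\omega}\,n(\omega)\,w(k_\perp)\;,\qquad
w=-\frac{\alpha bk_\perp^2}{2}\oint_{\theta=\pi}\frac{d\theta}{2\pi i}\,
\frac{e^{-\theta/\epsilon}}{\sin\theta\,\sinh b\theta}\int_0^\theta d\Delta\;P\,e^{k_\perp^2(g_E-g_B)/2qE}\;.
\label{eq:N1}
\end{equation}
The integrand is that of the known polarisation tensor \cite{BS,BKS}. What \Eq{eq:residue} adds is that this one residue counts the pairs.

We now prove that $\N_1$ has no thermal thresholds, by showing that $w$ grows at most as a power of $k_\perp$. Write $\theta=r+iy$ and, for small $\eta>0$, take as contour the rectangle with sides $r=\eta$, $r=\pi+\eta$ and $y=\pm\ln(1/\eta)$. The integrand is entire in $\Delta$, so we let $\Delta$ run from $0$ to $r$ and then vertically to $\theta$. With $\theta_{1,2}=(\theta\pm\Delta)/2$,
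\begin{equation}
g_E=\frac{2}{\cot\theta_1+\cot\theta_2}\;,\qquad g_B=\frac{2/b}{\coth b\theta_1+\coth b\theta_2}\;.
\end{equation}
Since $\mathrm{Re}\,\theta_{1,2}\geq0$, we have $\mathrm{Re}\,g_B\geq0$. On the real part of the $\Delta$ path,
\begin{equation}
\mathrm{Re}\,g_E=\frac{\sin r\,(\cos\Delta\cosh y-\cos r)}{\cosh^2y-\cos^2r}\;.
\end{equation}
This is at most $\sin\eta/(\cosh y+\cos\eta)$ on the vertical sides of the rectangle, and at most $1/(\cosh y-1)$ on the horizontal sides. On the vertical part of the $\Delta$ path, $\cot\theta_2$ is imaginary, has modulus at least one, and its imaginary part has the sign of $\mathrm{Im}\cot\theta_1$. Therefore
\begin{equation}
|\mathrm{Re}\,g_E|\leq\frac{2\,|\mathrm{Re}\cot\theta_1|}{1+|\cot\theta_1|^2}\leq\frac{|\sin2r|}{\cosh y}\;.
\end{equation}
All these bounds are $O(\eta)$, and the remaining factors in $w$ are bounded by a power of $1/\eta$. Choosing $\eta=qE/k_\perp^2$ at large $k_\perp$ gives the claim. The thermal integral in \Eq{eq:N1} then converges locally uniformly for $\mathrm{Re}\,\beta>0$, so $\N_1$ is analytic at every $T>0$.

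We turn to weak fields. The remaining formulas of this section are leading asymptotic terms for $\epsilon\to0$ at each order in $\alpha$, with $b$ fixed unless stated otherwise. Put $\delta=\pi-\theta$.

For fixed $T/T_*<1$ the photons have $\omega\sim1/R$. The singularity at $\theta=\pi$ comes from one mode of the path, a circle of radius $r_0$ in the electric plane with action $qE\,\delta\,r_0^2$. The contour integral with weight $e^{\delta/\epsilon}$ sets $r_0=R$. All other modes have amplitude $(qE)^{-1/2}\ll R$ and are not resolved by the photons. So $U$ is evaluated on the circle, where it was computed in \cite{MV}:
\begin{equation}
\frac{\N}{\N_0}\simeq\exp\bigg[2\pi\alpha\sum_{j=1}^\infty\bigg(\frac{1-T^2/2j^2T_*^2}{\sqrt{1-T^2/j^2T_*^2}}-1\bigg)\bigg]\;.
\label{eq:low}
\end{equation}
The magnetic field enters only through $\N_0$.

\Eq{eq:low} diverges at $T_*$ because harder photons, which do resolve the other modes, become important. To cross $T_*$, define
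\begin{equation}
\lambda=\beta-2R\;,\qquad\rho^2=\frac{\tanh(\pi b/2)}{2qB}\;,
\end{equation}
and take $|\lambda|\lesssim\rho$, that is $|T/T_*-1|\lesssim\sqrt\epsilon$. The result below confirms that the relevant frequencies satisfy $1/R\ll\omega\lesssim m\epsilon^{1/4}$. In particular $n(\omega)\simeq e^{-\beta\omega}$.

At order $n$ let $K=\sum_jk_j$, $\Omega=K^0$ and $M^2=\Omega^2-K_3^2$. Since $\omega R\gg1$, the vertices gather at the two points of the loop with extreme $x_4$. We place those with momenta $k_j$ at $\chi=\xi_j$, and those with momenta $-k_j$ at $\chi=\theta/2+\xi_j'$. The offsets are at most of order $(\omega R)^{-1/2}$. We fix their common shift by $\sum_j\omega_j(\xi_j+\xi_j')=0$. Expanding \Eq{eq:X} for small $\xi$, $\xi'$ and $\delta$ gives
\begin{align}
X\simeq{}&\frac{M^2}{2qE}\cot\frac\delta2-\rho^2K_\perp^2
-\frac1{qE}\sum_{i<j}k_i\!\cdot\!k_j\,\big(|\xi_i-\xi_j|+|\xi_i'-\xi_j'|\big)\nonumber\\
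&-\frac{2}{qE\,\delta}\sum_j\Big[\Omega\,\omega_j(\xi_j^2+\xi_j'^2)-i\,(k_j\wedge K)(\xi_j+\xi_j')\Big]\;,
\label{eq:Xexp}
\end{align}
where $k_i\cdot k_j\geq0$ is the Minkowski product. The first term, together with $\delta/\epsilon$, fixes the saddle at $\sin(\delta/2)=M/2m$, and
\begin{equation}
\oint\frac{d\delta}{2\pi i\,\delta}\,\exp\Big[\frac\delta\epsilon+\frac{M^2}{2qE}\cot\frac\delta2\Big]
\simeq\frac{1}{\sqrt{4\pi R\Omega}}\exp\Big[2R\Omega-\frac{RK_3^2}{\Omega}-\frac{\Omega^3}{12\,mqE}\Big]\;.
\label{eq:deltaint}
\end{equation}
In the other terms we set $\delta=\Omega/m$. The terms omitted from the exponent are at most of order $1/\omega R$, $(\omega/m)^{1/2}$ or $\Omega^5/m^3qE$, and vanish with $\epsilon$.

The leading contraction of each velocity is with the exponentials. It gives $\dot x_3=\pm2m$, with opposite signs in the two groups of vertices. Each photon therefore contributes $+q^2d\ell_jd\ell_j'$, where $\ell=2R\xi$ is arc length. The common shift runs over a length $2\pi R$. Combined with \Eq{eq:deltaint}, this produces
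\begin{equation}
\sqrt{\frac{\pi R}{\Omega}}\;e^{-RK_3^2/\Omega}=\int d\ell_0\,e^{-\Omega\ell_0^2/R+2iK_3\ell_0}\;,
\end{equation}
which is precisely the integral needed to remove the constraint on the offsets. The primed and unprimed integrals then factorise and are complex conjugates:
\begin{align}
\frac{\N_n}{\N_0}\simeq\frac1{n!}\int\prod_j\frac{q^2\,d^3k_j}{(2\pi)^32\omega_j}\;&
e^{-\lambda\Omega-\rho^2K_\perp^2-\Omega^3/12mqE}\nonumber\\
\times\;&\bigg|\int d^n\ell\,\exp\Big[\sum_j\Big(ik_{j3}\ell_j-\frac{\omega_j\ell_j^2}{2R}\Big)-\sum_{i<j}\frac{k_i\!\cdot\!k_j}{2m}|\ell_i-\ell_j|\Big]\bigg|^2\;.
\end{align}
Only $|k_{j3}|\ll\omega_j$ contributes, so we keep $k_{j3}$ only in the phases and apply Parseval's identity. Writing $\mathbf k_j$ for the transverse momenta, with $\omega_j=|\mathbf k_j|$, the rate across $T_*$ is
\begin{align}
\frac{\N}{\N_0}\simeq\sum_{n=0}^\infty\frac1{n!}\int\prod_{j=1}^n\frac{\alpha\,d^2\mathbf k_j\,d\ell_j}{2\pi\omega_j}\,
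\exp\bigg[&-\sum_j\omega_j\Big(\lambda+\frac{\ell_j^2}{R}\Big)-\rho^2\Big|\sum_j\mathbf k_j\Big|^2-\frac{(\sum_j\omega_j)^3}{12\,mqE}\nonumber\\
&-\sum_{i<j}\frac{\omega_i\omega_j-\mathbf k_i\cdot\mathbf k_j}{m}\,|\ell_i-\ell_j|\bigg]\;.
\label{eq:cross}
\end{align}

Dropping the second and fourth terms of the exponent, which are not positive, bounds the $n$th term by
\begin{equation}
\frac{(\pi\alpha\sqrt R)^n}{n!\,\Gamma(n/2)}\int_0^\infty d\Omega\;\Omega^{n/2-1}e^{-\lambda\Omega-\Omega^3/12mqE}\;.
\end{equation}
The series in \Eq{eq:cross} therefore converges for all $\alpha$ and is an entire function of $\lambda$. For $\lambda\gg\rho$ only the first term of the exponent matters. The series then sums to $\exp(\pi\alpha\sqrt{R/\lambda})$, which is the singular part of \Eq{eq:low}.

In the $n=1$ term $\rho$ cuts off the integral before the cubic term matters, and one obtains a parabolic cylinder function:
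\begin{equation}
\frac{\N_1}{\N_0}\simeq\pi\alpha\Big[\frac{b}{\epsilon\tanh(\pi b/2)}\Big]^{1/4}e^{\zeta^2/4}\,\mathrm D_{-1/2}(\zeta)\;,\qquad
\zeta=\frac{\lambda}{\sqrt2\,\rho}\;.
\label{eq:cross1}
\end{equation}
At $T=T_*$ this has the finite value $\frac12\sqrt\pi\,\Gamma(\tfrac14)\,\alpha\,[2b/(\epsilon\tanh\frac{\pi b}{2})]^{1/4}$.

It remains to treat fixed $T/T_*>1$, where the photons have $\omega\sim m$. We begin with \Eq{eq:N1}. For $0<\theta<\pi$, $g_E-g_B$ is largest at $\Delta=0$. With $\theta=2\phi$ it equals $D-C\Delta^2/2+\dots$, where
\begin{equation}
D(\phi)=\tan\phi-\frac{\tanh b\phi}{b}\;,\qquad C(\phi)=\frac1{\sin2\phi}-\frac{b}{\sinh2b\phi}\;.
\end{equation}
Put $p=k_\perp/2m$. The $\theta$ contour passes downwards through the saddle $p^2D'(\phi)=1$, which is familiar from photon absorption \cite{DGS,Katkov}. The Gaussian integrals over $\mathrm{Im}\,\theta$ and $\Delta>0$ give $4\pi qE/(k_\perp^2\sqrt{CD''})$, so
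\begin{equation}
w\simeq\frac{\alpha\,qB\,P(2\phi,0)}{\sin2\phi\,\sinh2b\phi\,\sqrt{CD''}}\;e^{-2(\phi-p^2D)/\epsilon}\;.
\end{equation}
The $k_3$ integral gives $\sqrt{2\pi T/k_\perp}\,e^{-\beta k_\perp}$. The total exponent is $-2\Phi/\epsilon$, with $\Phi(p)=\phi-p^2D+2pT_*/T$. It is stationary at $pD=T_*/T$, where $\Phi''=2(2D'^2-DD'')/D''$. The last Gaussian integral yields
\begin{equation}
\N_1\simeq\frac{\alpha\,q^2EB}{2\pi}\,
\frac{P(2\phi,0)\,\exp\big[-\frac2\epsilon\big(\phi+D/D'\big)\big]}{\sin2\phi\,\sinh2b\phi\,\sqrt{CD\,(2D'^2-DD'')}}\;,\qquad
\frac{D}{\sqrt{D'}}=\frac{T_*}{T}\;,
\label{eq:N1high}
\end{equation}
with $P_{\text{scalar}}(2\phi,0)=D'/2$.

The equation for $\phi$ has exactly one root in $(0,\pi/2)$. To see this, put $t_1=\tan\phi$ and $t_2=\tanh b\phi$, so that $D'=t_1^2+t_2^2$ and $D''/2=t_1(1+t_1^2)+bt_2(1-t_2^2)$. From $b\phi(1-t_2^2)\leq t_2$ we get $D<t_1-(1-t_2^2)\sin\phi\cos\phi$, and hence $Dt_1(1+t_1^2)<t_1^2D'$. Using also $D\leq\phi D'$, we get $Dbt_2(1-t_2^2)\leq t_2^2D'$. Adding these gives $DD''<2D'^2$, so $D/\sqrt{D'}$ increases from $0$ to $1$.

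The two-photon term has a smaller exponent, because two photons can supply energy without transverse momentum \cite{Torgrimsson}. At the corresponding saddle both are absorbed within a proper time of order $1/m^2$, and the two conjugate vertices merge in the same way. Over so short a time the fields are negligible. Each pair of vertices becomes the tree amplitude $\mathcal A$ for $\gamma\gamma\to$ pair, and the loop reduces to two long propagators joined at local vertices of momentum $\pm K$.

Three factors remain. The phase space of two identical photons at fixed $K$ gives $\overline{|\mathcal A|^2}/16\pi$, where the bar denotes a sum over polarisations and an average over the photon axis. The $K_\perp$ integral puts both vertices at the same transverse point. Each propagator, of proper time $\varphi/qE$, then gives its diagonal Landau kernel $qB/(4\pi\sinh b\varphi)$. The longitudinal part of the loop is
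\begin{equation}
Y(M)=-\oint\frac{d\theta}{2\pi i}\int_0^\theta d\Delta\,\frac{e^{-\theta/\epsilon+M^2g_E/2qE}}{2qE\sin\theta}
\simeq\frac{e^{-2(\varphi-\sin\varphi\cos\varphi)/\epsilon}}{8m^2\sin\varphi\cos\varphi}\;,\qquad\cos\varphi=\frac{M}{2m}\;,
\end{equation}
by the Gaussian integrals used for $w$, now around $\theta=2\varphi$ and $\Delta=0$. Thus
\begin{equation}
\N_2\simeq\frac{\overline{|\mathcal A|^2}}{16\pi}\Big(\frac{qB}{4\pi\sinh b\varphi}\Big)^2
\int\frac{d\Omega\,dK_3}{(2\pi)^2}\,e^{-\beta\Omega}\,Y(M)\;.
\label{eq:N2form}
\end{equation}
The rapidity integral gives $\sqrt{2\pi T/M}\,e^{-\beta M}$. The $M$ integral has Gaussian factor $\sqrt{2\pi qE\tan\varphi}$, with saddle and exponent
\begin{equation}
\sin\varphi=\frac{T_*}{T}\;,\qquad S_T=\frac2\epsilon\,\big(\varphi+\sin\varphi\cos\varphi\big)\;.
\label{eq:ST}
\end{equation}
This is the exponent of \cite{Brown,GR}, and it does not depend on $B$. From here on $\varphi$ has this value, and we abbreviate
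\begin{equation}
c=\cos\varphi\;,\qquad t=\tan\varphi\;,\qquad h=\varphi/t\;.
\end{equation}
The integral in \Eq{eq:N2form} equals $Te^{-S_T}/8\pi mc$.

At one vertex the two particles are on shell, with energies $mc$ and momenta $\pm im\sin\varphi$ along the field. Their velocity is $\upsilon=it$. At the other vertex the momenta are the complex conjugates. Let $z$ be the cosine of the angle between the photon axis and the field. Up to phases, the amplitudes for equal and for opposite photon helicities are
\begin{equation}
\frac{2q^2(1-\upsilon^2)}{1-\upsilon^2z^2}\qquad\text{and}\qquad\frac{2q^2\upsilon^2(1-z^2)}{1-\upsilon^2z^2}\;,
\end{equation}
and each occurs twice. The short propagators have denominators $2m^2c^2(1\pm itz)$. Their real part is positive and of order $m^2$, as the local treatment requires. The angular integrals $I_j=\int_0^1dz\,z^j(1+t^2z^2)^{-2}$ are
\begin{equation}
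I_0=\frac{h+c^2}{2}\;,\qquad I_2=\frac{h-c^2}{2t^2}\;,\qquad I_4=\frac{2+c^2-3h}{2t^4}\;,
\label{eq:Ij}
\end{equation}
and $\overline{|\mathcal A|^2}=8q^4[(1+t^2)^2I_0+t^4(I_0-2I_2+I_4)]$. Collecting the factors, the two-photon rate in SQED is
\begin{equation}
\N_{2,\text{scalar}}\simeq\frac{\alpha^2(qB)^2\,T}{8\pi^2mc\,\sinh^2b\varphi}\,
\bigg[\frac{1+c^2}{2c^2}+\frac{(1-2c^2)\,h}{2c^4}\bigg]\,e^{-S_T}\;.
\label{eq:N2scalar}
\end{equation}
At fixed $b$ this is exponentially larger than $\N_1$. Indeed, the exponent of \Eq{eq:N1high} is obtained by maximising $\Phi$ over $\phi$ and then minimising over $p$. Replacing $D$ by the larger function $\tan\phi$ lowers it to $S_T$.

These results and \Eq{eq:cross} come from different expansions, so their overlap is a check. As $T\to T_*^+$, \Eq{eq:N2scalar} gives
\begin{equation}
\frac{\N_2}{\N_0}\to\frac{\pi\alpha^2}{8\rho^2m^2c^4}\;e^{4c^3/3\epsilon}\;.
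\label{eq:match}
\end{equation}
For $\lambda\simeq-Rc^2$ and $c^3\gg\epsilon$, the $n=2$ term of \Eq{eq:cross} is dominated by $\mathbf k_1=-\mathbf k_2$ with $\omega=mc$. The total momentum gives $\pi/\rho^2$. The mean and relative positions give $\sqrt{\pi R/2\omega}$ and $m/\omega^2$. The remaining momentum gives $2\pi\omega\sqrt{\pi mqE/2\omega}\,e^{4c^3/3\epsilon}$. Their product, times $\frac12(\alpha/2\pi\omega)^2$, is \Eq{eq:match}.

\section{Pair production in a photon bath for $E\shortparallel B$ in QED}
\label{sec:qed}

For fermions we repeat the monodromy argument with the Dirac operator $m-\slashed\Pi+q\slashed a$ in place of $H+m^2$. In the light-cone variables,
\begin{equation}
\slashed\Pi=\sqrt{qE/2}\,\big[(\gamma^0-\gamma^3)\,u+(\gamma^0+\gamma^3)\,i\partial_u\big]-\gamma_\perp\!\cdot\Pi_\perp\;.
\end{equation}
The components with $\gamma^0\gamma^3=+1$ obey a first-order equation, singular only at $u=0$. For $a=0$ they are proportional to $|u|^{-i\Lambda/2}$, where now $\Lambda=(m^2+\Pi_\perp^2-qB\Sigma_3)/qE$ and $\Sigma_3=\pm1$ labels the spin. The other components are obtained from them algebraically, on dividing by $u$. The analyticity statements of \Sec{sec:sqed} therefore carry over.

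With the bar now including $\gamma^0$, Green's identity keeps the form of \Eq{eq:green}, with
\begin{equation}
J(\eta,\psi)=\sqrt{qE/2}\;\bar\eta\,(\gamma^0+\gamma^3)\,\psi+O(a)\;.
\end{equation}
This flux is positive on both half-lines, so we normalise $J(\Psi_\pm,\Psi_\pm)=1$. It follows that $\mathcal C=\B^\dagger$ and $N[a]=+\tr\M$.

The Green's function is $(m+\slashed\Pi-q\slashed a)(H+m^2)^{-1}$, with $H=-(\slashed\Pi-q\slashed a)^2$. We repeat Eqs.\,(\ref{eq:way1})--(\ref{eq:way2}), differentiating in $m$. Terms with an odd number of gamma matrices drop out of the trace, leaving $\partial_m\tr\M=m\oint ds\,e^{-m^2s}\Tr e^{-sH}$. Hence
\begin{equation}
N[a]=-\frac12\oint_{s=\pi/qE}\frac{ds}{s}\,e^{-m^2s}\Tr e^{-sH}\;.
\label{eq:residueF}
\end{equation}
The thermal rate is again the Gaussian average of this expression. The worldline integrand now contains the Pauli spin factor of the total field. For $a=0$ this multiplies the integrand of \Eq{eq:master} by $-2\cos\theta\cosh b\theta$, and we recover \Eq{eq:N0}.

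In the one-photon term the spin contractions \cite{Schubert} also replace $S_b^2-A_b^2$ by
\begin{equation}
S_b^2-(A_b+\tanh b\theta)^2-\frac{1}{\cosh^2b\theta}=\frac{2A_b}{\sinh b\theta\cosh b\theta}\;.
\end{equation}
So \Eq{eq:N1} holds with
\begin{equation}
P_{\text{fermion}}(\theta,\Delta)=2\cosh b\theta\,\frac{\cos\Delta-\cos\theta}{\sin^2\theta}
+2\cos\theta\,\frac{\cosh b\Delta-\cosh b\theta}{\sinh^2b\theta}\;,
\label{eq:PF}
\end{equation}
in agreement with the polarisation sum in \cite{Katkov}. The exponential is unchanged, so the proof of analyticity in $T$ applies as it stands.

Below and near $T_*$ the photons have $\omega\ll m$. Their spin coupling is then smaller than their velocity coupling by a factor $\omega/m$. Eqs.\,(\ref{eq:low}), (\ref{eq:cross}) and (\ref{eq:cross1}) therefore hold for fermions, with $\N_0=\N_{0,\text{fermion}}$. Above $T_*$, \Eq{eq:N1high} holds with
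\begin{equation}
P_{\text{fermion}}(2\phi,0)=\frac{\cosh2b\phi}{\cos^2\phi}-\frac{\cos2\phi}{\cosh^2b\phi}\;.
\end{equation}
For $b\to0$ one has $p=\cot\phi$, and \Eq{eq:N1high} reduces to the one-photon rate of \cite{Torgrimsson}.

Because \Eq{eq:N1} is exact in the fields, we can also let $\epsilon\to0$ at fixed $qB/m^2$ and $T/T_*>1$. Then $b\to\infty$, and $g_B$ contributes only the factor $e^{-k_\perp^2/2qB}$, which does not move the saddle. We may set $D=\tan\phi$, $C=1/\sin2\phi$ and $P/\sinh2b\phi=1/\cos^2\phi$. This gives $\phi=\varphi$, $k_\perp=2mc$ and
\begin{equation}
\N_{1,\text{fermion}}\simeq\frac{\alpha\,mT\,qB}{2\pi c}\,\exp\Big[-S_T-\frac{2m^2c^2}{qB}\Big]\;.
\label{eq:strongB}
\end{equation}
The magnetic field now takes up the transverse momentum, so the exponent $S_T$ appears already at order $\alpha$. For scalars, $1/\sinh b\theta\simeq2e^{-b\theta}$ shifts $m^2$ to $m^2+qB$, and $2P_{\text{scalar}}\to1/\cos^2\phi$. \Eq{eq:strongB} then holds with this shifted mass throughout, including in $T_*$.

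We return to fixed $b$ for the two-photon term. Here the magnetic field distinguishes the spin states of the pair. Each long propagator conserves the spin along the field and carries a weight $e^{\pm b\varphi}$, according to the direction of its magnetic moment. The two states with total spin component $0$ have parallel moments and weights $e^{\pm2b\varphi}$. The two with component $\pm1$ have weight $1$. Up to phases and the common factor $2q^2/(1-\upsilon^2z^2)$, the tree amplitudes are
\begin{equation}
\begin{array}{l|cc}
&\text{spin component }0&\text{spin component }\pm1\\ \hline
\text{equal photon helicities}&\sqrt{1-\upsilon^2}\,(1\pm\upsilon)&0\\
\text{opposite photon helicities}&\sqrt{1-\upsilon^2}\,\upsilon\,(1-z^2)&\upsilon\sqrt{1-z^2}\,(1\pm z)
\end{array}
\end{equation}
Each entry stands for two photon states and two pair states. For a given pair state, the two signs correspond to the two photon states.

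Taking squared moduli at $\upsilon=it$ and including the weights gives $\overline{|\mathcal A|^2}=16q^4(a_0\cosh2b\varphi+a_1)$. By \Eq{eq:Ij},
\begin{align}
a_0&=(1+t^2)^2I_0+t^2(1+t^2)(I_0-2I_2+I_4)=\frac{c^2(2+c^2)+(2-5c^2)\,h}{2c^4(1-c^2)}\;,\nonumber\\
a_1&=t^2(I_0-I_4)=\frac{c^2(1-4c^2)+(1-2c^2+4c^4)\,h}{2c^2(1-c^2)}\;.
\end{align}
Inserting this in \Eq{eq:N2form}, the two-photon rate in QED for $T>T_*$ is
\begin{equation}
\N_{2,\text{fermion}}\simeq\frac{\alpha^2(qB)^2\,T}{8\pi^2mc\,\sinh^2b\varphi}\,
\big[a_0\cosh2b\varphi+a_1\big]\,e^{-S_T}\;.
\label{eq:N2fermion}
\end{equation}

Two limits check this formula. For $B\to0$ it becomes
\begin{equation}
\frac{\alpha^2mT^3}{2\pi^2}\,\frac{\sin^2\varphi}{c\,\varphi^2}
\bigg[\frac{1+2c^2}{c^2}+\frac{(1-2c^2)(1+c^2)\,h}{c^4}\bigg]e^{-S_T}\;.
\end{equation}
This is Eq.\,(19) of \cite{Torgrimsson}, which was derived there from WKB wave functions. For $c\to0$ at any $b$, the term $a_0\simeq h/c^4$ dominates. The ratio $\N_2/\N_0$ is then given by \Eq{eq:match}, as the spin independence of \Eq{eq:cross} requires.

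\section{Summary}
\label{sec:conc}

We have shown that the mean number of pairs created by a constant field and an additional wave is a single proper-time residue, Eqs.\,(\ref{eq:residue}) and (\ref{eq:residueF}), at every order in the wave. This gives the production rate in a photon bath for arbitrary $E\shortparallel B$. The thermal correction starts at order $\alpha$. At that order it is given exactly by \Eq{eq:N1} and is analytic at all temperatures.

For weak fields, \Eq{eq:cross} carries the rate through $T_*$ for any number of photons. The divergences found earlier on either side of $T_*$ become a crossover of relative width $\sqrt\epsilon$, in which the first correction is of order $\alpha\epsilon^{-1/4}$. Above $T_*$ the rate through order $\alpha^2$ is $\N_0+\N_1+\N_2$, with $\N_1$ given by \Eq{eq:N1high} and $\N_2$ by \Eq{eq:N2scalar} or \Eq{eq:N2fermion}. For $qB\gtrsim m^2$, one photon is enough to reach the exponent $S_T$, as in \Eq{eq:strongB}. For a state that is thermal before the field is applied, these rates replace the winding terms of \cite{MO,KT}.

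The results have the following limitations. The residue formulas are identities of perturbation theory in the wave, and we have not proved that the full series in \Eq{eq:master} converges. The weak-field formulas are leading asymptotic terms, checked in their overlaps and against known limits but given without rigorous error bounds. Above the crossover we have not evaluated the terms with $n\geq3$. They are expected to share the exponent $S_T$ \cite{Torgrimsson}, and should matter when the Coulomb interaction of the pair is strong, as in the sphaleron regime \cite{GRX}. Vacuum radiative corrections, back-reaction and inhomogeneous fields remain to be included.

\end{document}
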